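# Generic boundary rigidity by dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov and Uhlmann proved that the geodesic ray transform on 2-tensors is s-injective for analytic simple metrics, and deduced boundary rigidity and Hölder stability near generic simple metrics. We give a short proof of all of these results. A dilation argument replaces analytic microlocal analysis, and no parametrix or boundary determination is needed.

## 1. Introduction

Let $M\subset\mathbb R^n$, $n\ge2$, be the closure of a bounded domain with smooth boundary. A metric $g$ on $M$ is *simple* if $\partial M$ is strictly convex and $\exp_x:\exp_x^{-1}(M)\to M$ is a diffeomorphism for each $x\in M$. Every simple manifold is diffeomorphic to such a domain. Write $\rho_g$ for the distance function restricted to $\partial M\times\partial M$.

For a symmetric 2-tensor $f$, a maximal unit speed geodesic $\gamma$ and a 1-form $v$, put
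$$I_gf(\gamma)=\int f(\dot\gamma,\dot\gamma)\,ds,\qquad (d_gv)_{ij}=\tfrac12(\nabla_iv_j+\nabla_jv_i).$$
The transform $I_g$ is *s-injective* if every $f\in L^2(M)$ with $I_gf=0$ lies in $d_gH_0^1(M)$. The *solenoidal part* $f^s$ of $f$ is its component orthogonal to $d_gH^1_0(M)$. We extend $g$ to a simple metric on a slightly larger domain $M_1$, extend $f$ by zero, and set $N_g=I_g^*I_g$ on $M_1$.

Put $k_0=n+9$. For $k\ge k_0$, let $\mathcal G^k$ be the set of simple $C^k$ metrics for which $I_g$ is s-injective. Write $g_1\sim g_2$ if $g_2=\psi_*g_1$ for a $C^{k+1}$ diffeomorphism $\psi$ of $M$ fixing $\partial M$ pointwise. We prove the five main theorems of [SU05], numbered as in its arXiv version.

**Theorem 1.** *If $g$ is simple on $M$ and real analytic near $M$, then $I_g$ is s-injective.*

**Theorem 2.** *For $k\ge k_0$, the set $\mathcal G^k$ is open and dense among simple $C^k$ metrics. For $g\in\mathcal G^k$,*
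$$\|f^s\|_{L^2(M)}\le C\|N_gf\|_{H^1(M_1)},\qquad f\in L^2(M),\tag{1}$$
*with $C$ locally uniform in $g$.*

**Theorem 3.** *Let $k$ be sufficiently large. Every $g_0\in\mathcal G^k$ has a $C^k$ neighbourhood in which $\rho_{g_1}=\rho_{g_2}$ implies $g_1\sim g_2$.*

**Theorem 4.** *For such $k$, this implication holds on an open dense set of pairs of simple $C^k$ metrics. For each simple $g_1$, the simple metrics $g_2$ with $\rho_{g_2}\ne\rho_{g_1}$ form an open dense set.*

**Theorem 5.** *Let $0<\mu<1$ and let $k$ be sufficiently large, depending on $n$ and $\mu$. For $g_0\in\mathcal G^k$ and $A>0$ there are $\varepsilon,C>0$ such that, if $\|g_i-g_0\|_{C^0}\le\varepsilon$ and $\|g_i\|_{C^k}\le A$ for $i=1,2$, then*
$$\|g_2-\psi_*g_1\|_{C^2(M)}\le C\|\rho_{g_1}-\rho_{g_2}\|_{C(\partial M\times\partial M)}^\mu$$
*for some diffeomorphism $\psi$ of $M$ fixing $\partial M$ pointwise.*

Estimate (1) is the sharp form due to Stefanov [St]. It implies the estimate in [SU05], whose $\widetilde H^2(M_1)$ norm dominates the $H^1(M_1)$ norm by definition. In Theorem 5, $\varepsilon$ depends on $A$, as it does in the original proof. The remark at the end shows that it must.

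### Earlier proofs

The proof of Theorem 1 in [SU05] constructs a parametrix in the analytic pseudodifferential calculus. It then uses analytic regularity up to the boundary, determination of the boundary jet, and analytic continuation in semigeodesic coordinates. A second proof [SU08] uses Sjöstrand's complex stationary phase method; see also [KS].

To my knowledge, all previous proofs for $n\ge3$ use analytic microlocal analysis, in the tradition of Boman and Quinto [BQ]. So do recent treatments of related transforms [MST, ALLS].

The original proof of Theorem 2 needs a second parametrix, which depends continuously on a metric of finite smoothness. The original proof of Theorem 5 needs stable recovery of the boundary jet, followed by four successive modifications of the two metrics.

### What is new

The main new step is the proof of Theorem 1. Shrink $M$ to a point by the maps $x\mapsto tx$ in normal coordinates. The rescaled normal operators, coupled with the divergence, form a semi-Fredholm family that is analytic in $t$ and Euclidean at $t=0$. They are therefore injective for all but finitely many $t$, and in particular for some $t>1$. But s-injectivity on the larger domain $tM$ implies s-injectivity on $M$.

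Thus Theorem 1 follows from the same ordinary Fredholm estimate that gives the openness in Theorem 2. That estimate is known in substance. The ellipticity comes from [SU04], and the use of Korn's inequality outside $M$ from [St]. We prove it directly by freezing coefficients.

For the nonlinear problem we combine the solenoidal gauge of Croke, Dairbekov and Sharafutdinov [CDS] with interpolation, as Lefeuvre [Le] did for uniqueness; compare also [GL]. We show that this gives Theorem 5 with every exponent $\mu<1$, without recovering anything at the boundary.

Shrinking a domain is a device familiar from Smale's index theorem [Sm], and analyticity in a dilation parameter from Aguilar and Combes [AC]. No result of the papers just cited is used in the proofs below.

## 2. Standard tools

We write $\|\cdot\|_s$ for the $H^s(\mathbb R^n)$ norm, $\|\cdot\|$ for the $L^2$ norm, $e$ for the Euclidean metric, and $S$ for the Euclidean unit sphere. Besides the usual embedding, extension, interpolation and composition estimates for Sobolev and $C^k$ spaces, we use the following textbook facts.

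**Simple metrics** [PSU, §3.8]. Simplicity is an open condition in $C^k$. Any $C^k$ extension of a simple metric is simple on some smooth compact domain $M_1$ with $M\subset\operatorname{int}M_1$. Geodesics of a simple metric minimize length. Since geodesics between two points are unique, a geodesic of $M_1$ meets $M$ in a connected set.

By ODE theory and the inverse function theorem, $\log_xy:=\exp_x^{-1}y$ is $C^{k-1}$ in $(x,y)$. It depends continuously in $C^{k-1}$ on $g\in C^k$, and it is analytic if $g$ is.

Once $g_0$ has been extended to $M_1$, we extend nearby metrics as $g_0+E(g-g_0)$, where $E$ is a bounded linear extension operator.

**Santaló's formula** [Sh, PSU]. The transform $I_g$ is bounded on $L^2$. With indices raised,
$$N_gf(x)=\int_{|\theta|_g=1}I_gf(\gamma_{x,\theta})\,\theta\otimes\theta\,d\theta,\qquad \int f_{ij}(N_gf)^{ij}\,d\mathrm{vol}_g=\|I_gf\|_{L^2}^2.\tag{2}$$

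**Korn's inequality** [Mc, Ch. 10]. On a bounded smooth open set $U$,
$$\|v\|_{H^1(U)}\lesssim\|d_ev\|_{L^2(U)}+\|v\|_{L^2(U)}.$$

**The solenoidal decomposition.** Along geodesics,
$$\tfrac{d}{ds}v(\dot\gamma)=d_gv(\dot\gamma,\dot\gamma).\tag{3}$$
For $v\in H^1_0(M_1)$, integrating (3) gives $I_gd_gv=0$ and, with Santaló's formula, $\|v\|\lesssim\|d_gv\|$. Since $d_g-d_e$ has order zero, Korn's inequality improves this to $\|v\|_1\lesssim\|d_gv\|$.

Hence $d_gH_0^1(D)$ is closed in $L^2(D)$ for every smooth domain $D\subset M_1$. Tensors orthogonal to it in the $L^2$ product $(\cdot,\cdot)_g$ are called *solenoidal in $D$*. Define the divergence
$$\delta_g:L^2(M)\to H^{-1}(M),\qquad\langle\delta_gf,v\rangle=-(f,d_gv)_g\quad(v\in H_0^1(M)).$$
Let $m\ge1$ and $g\in C^{m+3}$. By Lax–Milgram and regularity for coercive Dirichlet problems [Mc, Ch. 4],
$$\delta_gd_g:H^{m+1}(M)\cap H^1_0(M)\to H^{m-1}(M)\quad\text{is an isomorphism.}\tag{4}$$

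## 3. A Fredholm estimate

### The normal operator in polar coordinates

An *amplitude* is a function $a(y,r,\omega)$ of $y\in\mathbb R^n$, $r\in\mathbb R$ and $\omega\in S$ whose values are linear maps on symmetric matrices. Set
$$T_af(x)=\int_S\int_{\mathbb R}a(x-r\omega,r,\omega)\,f(x-r\omega)\,dr\,d\omega .$$

The two halves of the geodesics contribute equally to $N_g$ in (2). Substituting $y=\exp_x(s\theta)$ with $s>0$ gives
$$N_gf(x)=2\int J(x,y)\,\frac{f(y)(\log_yx,\log_yx)\ \log_xy\otimes\log_xy}{|\log_xy|_{g(x)}^{n+3}}\,dy,$$
where $J=\sqrt{\det g(x)}\,|\det\partial_y\log_xy|$.

Now put $x=y+r\omega$, $V=r^{-1}\log_xy$ and $W=r^{-1}\log_yx$. The powers of $r$ cancel, and $N_g=T_{a_g}$ with
$$a_g(y,r,\omega)F=J\,|V|_{g(x)}^{-n-3}\,F(W,W)\,V\otimes V .$$
By Taylor's formula, $V$ and $W$ extend across $r=0$ as $C^{k-2}$ functions, with $W=-V=\omega$ there. In particular $V$ never vanishes.

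So on the set where $y$ and $y+r\omega$ lie in $\operatorname{int}M_1$, the amplitude $a_g$ is $C^{k-2}$. It depends continuously in $C^{k-2}_{\rm loc}$ on $g\in C^k$, and it is analytic if $g$ is. At $r=0$ it has the form
$$a(y,0,\omega)F=c(y,\omega)\,F(\omega,\omega)\,\omega\otimes\omega,\qquad c>0.\tag{5}$$

**Lemma 6.** *For amplitudes supported in a fixed compact set, the following hold.*

(a) *For $b=b(r,\omega)$, the operator $T_b$ is a Fourier multiplier $m_b$. For $\lambda\ge1$ and $\theta\in S$,*
$$m_b(\lambda\theta)=\frac{2\pi}{\lambda}\int_{S\cap\theta^\perp}b(0,\omega)\,d\omega+O(\lambda^{-2}\|b\|_{C^4}).$$

(b) *For $|s|\le1$, $\ \|T_af\|_{s+1}\lesssim\|a\|_{C^{n+6}}\|f\|_s$.*

(c) *If $a$ vanishes at $r=0$, then $\|T_af\|_1\lesssim\|a\|_{C^{n+6}}\|f\|_{-1}$.*

In (a), the support condition refers to the variables $(r,\omega)$.

*Proof.* (a) Let $\hat b$ be the Fourier transform of $b$ in $r$. Then
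$$m_b(\xi)=\int_S\hat b(\omega\cdot\xi,\omega)\,d\omega,\qquad |\hat b(\tau,\omega)|+|\nabla_\omega\hat b(\tau,\omega)|\lesssim\|b\|_{C^4}\langle\tau\rangle^{-3}.$$
Write $\omega=s\theta+\sqrt{1-s^2}\,\omega'$ with $\omega'\in S\cap\theta^\perp$, so that $d\omega=(1-s^2)^{(n-3)/2}ds\,d\omega'$.

The region $|s|>\frac12$ contributes $O(\lambda^{-3})$. On the rest, replace $\hat b(\lambda s,\omega)$ by $\hat b(\lambda s,\omega')$ and the density by $1$. The error is $O(\int|s|\langle\lambda s\rangle^{-3}ds)=O(\lambda^{-2})$. Extending the $s$-integral to $\mathbb R$ costs another $O(\lambda^{-3})$. Finally, $\int\hat b(\lambda s,\omega')\,ds=2\pi\lambda^{-1}b(0,\omega')$.

(b), (c) Fourier inversion in $y$ gives $a=\int e^{iy\cdot\eta}a_\eta(r,\omega)\,d\eta$, with $\|a_\eta\|_{C^4}\lesssim\langle\eta\rangle^{-n-2}\|a\|_{C^{n+6}}$. Hence
$$T_af=\int T_{a_\eta}(e^{iy\cdot\eta}f)\,d\eta.$$
For $|s|\le1$, multiplication by $e^{iy\cdot\eta}$ has norm $O(\langle\eta\rangle)$ on $H^s$. By (a), $T_{a_\eta}$ gains one derivative, and it gains two if $a_\eta$ vanishes at $r=0$. Integrate in $\eta$. ∎

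### The estimate

For $\xi\neq0$, let $\theta=\xi/|\xi|$ and let $P=\mathrm{Id}-\theta\otimes\theta$. Expanding $P\hat fP$ shows that
$$\hat v=\frac{2\hat f\theta-\hat f(\theta,\theta)\theta}{i|\xi|}\quad\Longrightarrow\quad \hat f=P\hat fP+\widehat{d_ev}.\tag{6}$$

**Proposition 7.** *Let $g$ be a $C^2$ metric on $M$. Let $a$ be a compactly supported $C^{n+7}$ amplitude satisfying (5) for $y\in M$. Then*
$$\mathcal A=(T_a,\delta_g):L^2(M)\to H^1(\mathbb R^n)\times H^{-1}(M)$$
*has finite-dimensional kernel and closed range. In particular, if $\mathcal A$ is injective, then it is bounded below.*

*Proof.* Put $[f]=\|\mathcal Af\|+\|f\|_{-1}$. The inclusion $L^2(M)\subset H^{-1}(\mathbb R^n)$ is compact, so it suffices to prove $\|f\|\lesssim[f]$.

Define $\hat v$ by (6) for $|\xi|\ge1$ and by $0$ for $|\xi|<1$. Let $h=f-d_ev$. Then
$$\|h\|+\|v\|_1\lesssim\|f\|,\qquad\|v\|\lesssim\|f\|_{-1}.$$

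*Step 1: $\|f\|\lesssim\|h\|+[f]$.* Let $B$ be an open ball containing $M$. Outside $M$ we have $d_ev=-h$. By Korn's inequality on $B\setminus M$, the restriction $v|_{B\setminus M}$ has an extension $\tilde v$ to $B$ with
$$\|\tilde v\|_{H^1(B)}\lesssim\|h\|+\|f\|_{-1}.$$
Then $w=v-\tilde v$ lies in $H_0^1(M)$, and $\|w\|_{H^1}\lesssim\|f\|$. On $M$,
$$f-d_gw=h+d_e\tilde v+(d_e-d_g)w,$$
and the right side has $L^2$ norm $\lesssim\|h\|+\|f\|_{-1}$. Therefore
$$\|f\|^2\lesssim(f,f)_g=(f,f-d_gw)_g-\langle\delta_gf,w\rangle\lesssim\|f\|\,(\|h\|+[f]).$$

*Step 2: small supports.* Fix $y_0\in M$ and suppose that $f$ is supported in $M\cap B(y_0,\epsilon)$. Constants in this step do not depend on $\epsilon$.

Let $b=a(y_0,\cdot,\cdot)$. For $y\in M$, Taylor's formula gives $a-b=\sum_j(y-y_0)_j\,b_j$ with compactly supported $C^{n+6}$ amplitudes $b_j$. By Lemma 6(b),
$$\|T_af-T_bf\|_1\le\sum_j\|T_{b_j}((y-y_0)_jf)\|_1\lesssim\epsilon\|f\|.$$

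Put $\sigma(\theta)=\int_{S\cap\theta^\perp}b(0,\omega)\,d\omega$. By (5), for every symmetric matrix $F$,
$$\langle\sigma(\theta)F,PFP\rangle=\int_{S\cap\theta^\perp}c(y_0,\omega)\,|F(\omega,\omega)|^2\,d\omega\gtrsim|PFP|^2 .$$
Thus $|PFP|\lesssim|\sigma(\theta)F|$. For $|\xi|\ge1$, Lemma 6(a) now gives
$$|\hat h|=|P\hat fP|\lesssim|\xi|\,|m_b\hat f|+|\xi|^{-1}|\hat f|.$$
For $|\xi|<1$ we have $\hat h=\hat f$. Hence
$$\|h\|\lesssim\|T_bf\|_1+\|f\|_{-1}\lesssim[f]+\epsilon\|f\|.$$
For small $\epsilon$, Step 1 yields $\|f\|\lesssim[f]$.

*Step 3: patching.* Let $\varphi\in C_c^\infty(\mathbb R^n)$. The commutator $T_a\varphi-\varphi T_a$ has amplitude $(\varphi(y)-\varphi(y+r\omega))\,a$. This vanishes at $r=0$, so the commutator maps $H^{-1}$ to $H^1$ by Lemma 6(c). The commutator of $\delta_g$ with $\varphi$ is multiplication by a $C^1$ matrix.

Hence $[\varphi f]\lesssim[f]$. Cover $M$ by finitely many of the balls from Step 2 and sum over a partition of unity. ∎

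## 4. The dilation argument

We need the following form of the analytic Fredholm theorem.

**Lemma 8.** *Let $\mathcal A_t$, $0\le t\le\tau$, be a real-analytic family of bounded operators between Hilbert spaces, each with finite-dimensional kernel and closed range. If $\mathcal A_0$ is injective, then $\mathcal A_t$ is injective for all but finitely many $t$.*

*Proof.* Fix $t_0$ and let $K=\ker\mathcal A_{t_0}$. Write $\mathcal A_t^*\mathcal A_t$ as a block matrix $(B_{ij}(t))$ on $K\oplus K^\perp$. The block $B_{22}$ is invertible at $t_0$, hence near $t_0$. For such $t$, the operator $\mathcal A_t$ fails to be injective exactly when
$$\det(B_{11}-B_{12}B_{22}^{-1}B_{21})=0,$$
where the determinant is $1$ if $K=0$.

So the exceptional set is locally the zero set of an analytic function. Its accumulation points form an open and closed subset of $[0,\tau]$. This subset omits $0$, so it is empty. ∎

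### Proof of Theorem 1

Choose $M_1$ inside the region where $g$ is analytic, and pass to normal coordinates at an interior point of $M$. These coordinates are analytic. In them, $M$ and $M_1$ are star-shaped about $0$, and $g(0)=e$.

Fix $\chi\in C_c^\infty(\operatorname{int}M_1)$ with $\chi=1$ on $M$. Choose $\tau>1$ such that $t\operatorname{supp}\chi\subset\operatorname{int}M_1$ for $0\le t\le\tau$. For these $t$ define
$$g^t(x)=g(tx),\qquad a_t(y,r,\omega)=\chi(y)\,\chi(y+r\omega)\,a_g(ty,tr,\omega),$$
and let $\mathcal A_t=(T_{a_t},\delta_{g^t})$ act on the fixed space $L^2(M)$. Proposition 7 applies to every $\mathcal A_t$.

*Step 1: $\mathcal A_t$ is analytic in $t$.* The function $a_g(ty,tr,\omega)$ is jointly analytic near the compact set where $0\le t\le\tau$ and $y,y+r\omega\in\operatorname{supp}\chi$. So it extends holomorphically to a complex neighbourhood of that set.

The cutoffs do not depend on $t$. By Cauchy's estimates, the Taylor series of $a_t$ in $t$ therefore converges in $C^{n+6}$ near each point of $[0,\tau]$. By Lemma 6(b), $T_{a_t}$ is analytic in operator norm. The same holds for $\delta_{g^t}$, because the coefficients of the form $(f,d_{g^t}v)_{g^t}$ are jointly analytic in $(t,x)$.

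*Step 2: $\mathcal A_0$ is injective.* We have $g^0=e$ and $a_g(0,0,\omega)F=F(\omega,\omega)\,\omega\otimes\omega$. Thus $\mathcal A_0=(\chi N_e,\delta_e)$.

Suppose $\mathcal A_0f=0$. Pairing $\chi N_ef$ with $f$ shows that the Euclidean line integrals of $f$ vanish. Hence $\hat f(\xi)(\omega,\omega)=0$ whenever $\omega\perp\xi$. This says that $P\hat fP=0$ and $\hat f(0)=0$.

Since $\hat f$ is smooth, formula (6), now used for all $\xi\ne0$, defines $v\in H^1(\mathbb R^n)$ with $f=d_ev$. The set $\mathbb R^n\setminus M$ is connected because $M$ is star-shaped. On it $d_ev=0$, so $v$ is affine there, and being in $L^2$ it vanishes there. Thus $v\in H_0^1(M)$, and $\|f\|^2=-\langle\delta_ef,v\rangle=0$.

*Step 3: s-injectivity on a larger domain.* By Lemma 8 we can fix $t\in(1,\tau]$ such that $\mathcal A_t$ is injective.

Let $q\in L^2(tM)$ be solenoidal in $tM$, with $I_gq=0$. Put $q^t(x)=q(tx)$. The dilation pulls $g$ and $q$ back to $t^2g^t$ and $t^2q^t$, so $\delta_{g^t}q^t=0$. Changing the variable $r$ to $tr$ gives
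$$T_{a_t}q^t(x)=t^{-1}\chi(x)\,(N_gq)(tx)=0.$$
Hence $\mathcal A_tq^t=0$, and so $q=0$.

*Step 4: return to $M$.* Let $f\in L^2(M)$ satisfy $I_gf=0$. Since $M\subset tM$, we can write $f=q+d_gv$ with $q$ solenoidal in $tM$ and $v\in H^1_0(tM)$. Then $I_gq=0$, so $q=0$ by Step 3.

Extend $v$ by zero. On $\operatorname{int}M_1\setminus M$ it solves $d_gv=0$, so it is smooth there by interior elliptic regularity. Take a point $x$ in this set and any geodesic through $x$. At least one of its two halves misses $M$. Along that half, $v(\dot\gamma)$ is constant by (3), and it vanishes near $\partial M_1$. The direction was arbitrary, so $v(x)=0$.

Thus $f=d_gv$ with $v\in H_0^1(M)$. ∎

### Proof of Theorem 2

Let $g$ be a simple $C^k$ metric. With a cutoff $\chi$ as above, put $\mathcal A_g=(\chi N_g,\delta_g)$ on $L^2(M)$. The amplitude of $\chi N_g$ is $\chi(y)\chi(y+r\omega)a_g$, and $k-2\ge n+7$. So Proposition 7 applies. By Lemma 6(b), $\mathcal A_g$ depends continuously on $g\in C^{k_0}$ in operator norm.

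By (2), $\ker\mathcal A_g$ consists of the solenoidal tensors annihilated by $I_g$. Hence
$$I_g\text{ is s-injective}\iff\mathcal A_g\text{ is bounded below}.\tag{7}$$
A lower bound persists, with a uniform constant, under small perturbations in norm. Therefore $\mathcal G^k$ is open. Applying the bound to $f^s$, for which $\mathcal A_gf^s=(\chi N_gf,0)$, gives (1) with a locally uniform constant.

Density follows from Theorem 1 and polynomial approximation in $C^k(M)$. ∎

## 5. The nonlinear problem

Fix an integer $m>k_0+n/2$, so that $H^m(M)\subset C^{k_0}(M)$. Let $k\ge m+3$ and $g_0\in\mathcal G^k$. The next lemma is a version of [CDS, Theorem 2.1].

**Lemma 9.** *For each $g$ close to $g_0$ in $C^{m+2}$, there is a diffeomorphism $\phi$ of $M$, fixing $\partial M$ pointwise, with $\delta_{g_0}(\phi^*g)=0$. As $g\to g_0$, we have $\phi\to\mathrm{id}$ in $H^{m+1}$ and $\phi^*g\to g_0$ in $H^m$.*

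*Proof.* Extend $g$ to $Eg\in C_c^{m+2}(\mathbb R^n)$. For a vector field $u\in H^{m+1}(M)\cap H_0^1(M)$, put
$$\Phi(g,u)=(\mathrm{Id}+Du)^{T}\,\big((Eg)\circ(\mathrm{id}+u)\big)\,(\mathrm{Id}+Du)\in H^m(M).$$
The space $H^m$ is an algebra, and $\|G\circ(\mathrm{id}+u)\|_{H^m}\lesssim\|G\|_{C^m}$ for $u$ in a bounded set. Applying this to $Eg$ and its first two derivatives in Taylor's formula shows that $\Phi$ is $C^1$.

We have $\delta_{g_0}\Phi(g_0,0)=\delta_{g_0}g_0=0$. The derivative of $\delta_{g_0}\Phi$ in $u$ at $(g_0,0)$ is $u\mapsto2\delta_{g_0}d_{g_0}u^\flat$, which is an isomorphism onto $H^{m-1}(M)$ by (4). The implicit function theorem gives $u=u(g)$ with $\delta_{g_0}\Phi(g,u)=0$, and $u\to0$ as $g\to g_0$.

Extended by zero, $u$ has Lipschitz constant less than $1$ on $\mathbb R^n$. So $\phi=\mathrm{id}+u$ is a bijection of $\mathbb R^n$ that is the identity outside $\operatorname{int}M$. Its derivative is invertible on $M$, so it restricts to a diffeomorphism of $M$, and $\Phi(g,u)=\phi^*g$. ∎

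### Proof of Theorem 5

Take $m$ so large that $\eta=(n+2)/(m-n-2)$ satisfies
$$1+8\eta<\min(2,1/\mu).$$
By interpolation, $g_1$ and $g_2$ are as close to $g_0$ in $C^{m+2}$ as we wish once $\varepsilon$ is small.

Let $g_i'=\phi_i^*g_i$ be given by Lemma 9. These metrics are close to $g_0$ in $C^{k_0}$, hence simple, and $\rho_{g_i'}=\rho_{g_i}$. Put
$$f=g_2'-g_1',\qquad\Lambda=\|f\|_{C^2(M)},\qquad\Delta=\sup|\rho_{g_1}-\rho_{g_2}|.$$
Then $\delta_{g_0}f=0$, $\|f\|_{H^m(M)}\le1$, and $\Lambda$ is small. Below, $I$, $N$ and $\log$ refer to $g_1'$, and all constants are uniform.

*Step 1: linearization.* We claim that
$$\|If\|_\infty^2\lesssim\Lambda(\Delta+\Lambda^2).\tag{8}$$
Let $\gamma_i:[0,1]\to M$ be the $g_i'$-geodesic from $x$ to $y$, where $x,y\in\partial M$. Let $\rho_i$ be its length, and put $Q_i=\int_0^1f(\dot\gamma_i,\dot\gamma_i)\,dt$. Each $\gamma_i$ minimizes the energy of its own metric, so
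$$Q_2\le\rho_2^2-\rho_1^2\le Q_1.$$

The curve $\gamma_2$ solves the geodesic equation of $g_1'$ up to an error $O(\Lambda)$. By Gronwall's inequality, the $g_1'$-geodesic with the same initial data is $O(\Lambda)$-close to $\gamma_2$ in $C^1$. So it stays in $M_1$ and ends at a point $\tilde y=y+O(\Lambda)$. Its initial velocity $\log_x\tilde y$ then differs from $\dot\gamma_1(0)=\log_xy$ by $O(\Lambda)$.

Consequently $\|\gamma_1-\gamma_2\|_{C^1}\lesssim\Lambda$, and $|Q_1-Q_2|\lesssim\Lambda^2$. It follows that
$$\rho_1|If(\gamma_1)|=|Q_1|\lesssim\Delta+\Lambda^2.$$
Together with the trivial bound $|If(\gamma_1)|\lesssim\rho_1\Lambda$, this gives (8).

*Step 2: the linear estimate.* The operator $(\chi N,\delta_{g_0})$ is close in norm to $\mathcal A_{g_0}$, so it is uniformly bounded below by (7). Since $\delta_{g_0}f=0$,
$$\|f\|\lesssim\|\chi Nf\|_1\le\|\chi Nf\|^{1/4}\,\|\chi Nf\|_{4/3}^{3/4}.$$
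By (2), $\|\chi Nf\|\lesssim\|If\|_\infty$.

The zero extension of $f$ satisfies $\|f(\cdot+z)-f\|^2\lesssim\min(|z|,1)\,\Lambda^2$, and so $\|f\|_{1/3}\lesssim\Lambda$. Thus the jump of $f$ at $\partial M$ does no harm, and Lemma 6(b) gives $\|\chi Nf\|_{4/3}\lesssim\Lambda$. We obtain
$$\|f\|^8\lesssim\|If\|_\infty^2\,\Lambda^6.\tag{9}$$

*Step 3: absorption.* Sobolev embedding and interpolation on $M$ give
$$\Lambda\lesssim\|f\|_{H^{n+2}(M)}\lesssim\|f\|^{1-(n+2)/m}=\|f\|^{1/(1+\eta)}.$$
Combining this with (8) and (9) yields
$$\Lambda^{1+8\eta}\lesssim\Delta+\Lambda^2.$$
Since $1+8\eta<2$ and $\Lambda$ is small, the last term can be absorbed. Hence $\Lambda^{1/\mu}\le\Lambda^{1+8\eta}\lesssim\Delta$.

Finally let $\psi=\phi_2\circ\phi_1^{-1}$. Then $g_2-\psi_*g_1=(\phi_2)_*f$. As $\phi_2$ is close to the identity in $C^3$, this tensor has $C^2$ norm $\lesssim\Lambda\lesssim\Delta^\mu$. ∎

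### Proof of Theorem 3

Apply Theorem 5 with $\mu=\frac12$ and $A=\|g_0\|_{C^k}+1$. If $\rho_{g_1}=\rho_{g_2}$, we get $g_2=\psi_*g_1$ with $\psi\in C^3$. The transformation law for the Christoffel symbols reads
$$\partial_i\partial_j\psi^l=\Gamma(g_1)^p_{ij}\,\partial_p\psi^l-\big(\Gamma(g_2)^l_{pq}\circ\psi\big)\,\partial_i\psi^p\,\partial_j\psi^q.$$
By induction on the number of derivatives, $\psi\in C^{k+1}$. ∎

### Proof of Theorem 4

The condition $\rho_{g_1}\ne\rho_{g_2}$ is open. If it fails, it holds after replacing $g_2$ by $cg_2$ for any positive constant $c\ne1$. So it is also dense, both among pairs and with $g_1$ fixed. This proves the theorem as stated.

The set $\mathcal U$ constructed in [SU05] consists of these pairs together with all pairs $g_1\sim g_2$ in $\mathcal G^k\times\mathcal G^k$. This larger set is also open. Indeed, suppose $g_1=\psi^*g_2$ is such a pair, and let $(\tilde g_1,\tilde g_2)$ be close to $(g_1,g_2)$. The new pair lies in $\mathcal G^k\times\mathcal G^k$ by Theorem 2. Both $\tilde g_1$ and $\psi^*\tilde g_2$ are $C^k$-close to $g_1$. By Theorem 3, either $\rho_{\tilde g_1}\ne\rho_{\tilde g_2}$ or $\tilde g_1\sim\tilde g_2$. ∎

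**Remark.** In Theorem 5, $\varepsilon$ cannot be independent of $A$. On the Euclidean unit ball take $g_1=c^2e$, where $1\le c\le1+\epsilon$, with $c=1+\epsilon$ on $B(0,r)$ and $c=1$ outside $B(0,2r)$. A curve between boundary points $x,y$ that meets $B(0,r/2)$ has length at least $|x-y|+\epsilon r$. Going around $B(0,2r)$ gives a curve of length $|x-y|+O(r^2)$. So for $r\ll\epsilon$, slightly increasing $c$ inside $B(0,r/2)$ changes the volume but not the boundary distances.
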